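\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Cox{\hfill \Box}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\PP{{\cal P}}
\def\GG{{\cal G}}

\begin{document}

\title{Short proofs of the Gibbs properties of the fuzzy Potts model \\
on trees and in mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of H\"aggstr\"om and K\"ulske on
the fuzzy Potts model. On a tree, one identity at a single vertex shows that
quasilocality of the fuzzy measure forces the Potts magnetization to vanish.
In mean field, almost sure Gibbsianness follows from the stationarity
equation for the free energy, with no estimates on its solutions.
\end{abstract}

\section{Introduction} \label{sect:intro}

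A local function of a Gibbs random field need not be Gibbsian. Since the work
of van Enter, Fern\'andez and Sokal \cite{vEFS}, this has been examined in
many models. One of the simplest is the fuzzy Potts model, in which the $q$
Potts spin values are grouped into $s$ classes, of sizes $r_1,\ldots,r_s$,
and only the class of each spin is recorded. We assume throughout that
$1<s<q$.

On $\Z^d$, the question was taken up by Maes and Vande Velde \cite{MVV} and
by H\"aggstr\"om \cite{H3}. H\"aggstr\"om and K\"ulske \cite{HK} then settled
it for trees and for complete graphs. Later papers treat other mean-field
interactions \cite{JKRW}, Kac interactions \cite{JK,HKK}, and fuzzy images of
further Potts states on regular trees \cite{KR}. Our purpose is to give
simpler proofs of both main results of \cite{HK}. The first concerns trees.

\begin{thm} \label{thm:trees}
Let $\GG$ be the set of Gibbs measures of the $q$-state Potts model at
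inverse temperature $\beta\geq 0$ on a locally finite tree $\Gamma$, and fix
the class sizes $(r_1,\ldots,r_s)$. Then $|\GG|>1$ if and only if some member
of $\GG$ has a non-Gibbsian fuzzy image.
\end{thm}

On the complete graph with $N$ vertices, the conditional law of one fuzzy
spin given the others is a function of their empirical distribution.
Following \cite{K3}, one asks whether the limit $Q$ of this function as
$N\to\infty$ is continuous. For $r\geq 3$, write
$\beta_c(r)=\frac{2(r-1)}{r-2}\log(r-1)$ for the critical inverse temperature
of the $r$-state mean-field Potts model.

\begin{thm} \label{thm:mf}
Let $Q$ be the limiting conditional probabilities of the mean-field fuzzy
Potts model with class sizes $(r_1,\ldots,r_s)$ at inverse temperature
$\beta\geq 0$. If some class has three or more elements, let $r_*$ be the
least size of such a class.
\begin{description}
\item{\bf (i)} If every $r_k$ is at most $2$, then $Q$ is continuous.
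\item{\bf (ii)} If some $r_k\geq3$ and $\beta<\beta_c(r_*)$, then $Q$ is
continuous.
\item{\bf (iii)} If some $r_k\geq3$ and $\beta\geq\beta_c(r_*)$, then $Q$ is
discontinuous.
\item{\bf (iv)} For all parameter values, the discontinuities of $Q$ form a
null set for the limiting law of the empirical distribution of the fuzzy
spins.
\end{description}
\end{thm}

As in \cite{HK}, we take for granted two classical results on the ordinary
Potts model: the uniqueness criterion of Aizenman et al.\ \cite{ACCN}, and
the description of the mean-field phases by Ellis and Wang \cite{EW}. Both
are stated below. No result of \cite{HK} is used.

The gain lies in the two hard steps of \cite{HK}. The first is
non-Gibbsianness on trees. There it is proved by way of a nonlinear
recursion, an inhomogeneous Markov chain representation, a lemma producing
two magnetized siblings, and an inequality between two explicit conditional
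probabilities. We argue in the opposite direction, by assuming quasilocality.
This forces a product of two branch magnetizations to vanish, and a linear
maximum principle finishes the proof. The second is
Theorem \ref{thm:mf} (iv). In \cite{HK} the typical densities are computed,
and then separated from the discontinuities by a chain of inequalities for
$\beta_c$ and the order parameter. We observe instead that over a typical
density every constrained equilibrium is an unconstrained one, so that the
mean-field equation leaves only one possible value for $Q$.

Sections \ref{sect:model} and \ref{sect:quasilocal} contain definitions and
background. Theorem \ref{thm:trees} is proved in Section \ref{sect:trees},
and Theorem \ref{thm:mf}, independently, in Section \ref{sect:mf}.

\section{The models} \label{sect:model}

\subsection{Potts in finite and infinite volume}

Let $G=(V,E)$ be a connected locally finite graph, and put
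$v=e^{2\beta}-1$. A {\bf Gibbs measure} for the Potts model is the law of a
random $X\in\{1,\ldots,q\}^V$ with the following property. For every finite
$W\subset V$, given the spins outside $W$, each compatible configuration
$\xi$ has conditional probability proportional to
\begin{equation} \label{eq:weights}
\prod_{\langle x,y\rangle\in E:\ \{x,y\}\cap W\neq\emptyset}
\bigl(1+vI_{\{\xi(x)=\xi(y)\}}\bigr)\,.
\end{equation}
An event is {\bf local} if it depends on finitely many spins. Nonempty local
events have positive probability under every Gibbs measure.

We need the following facts from \cite{ACCN}; see also \cite{GHM}. If all
spins outside $W$ are set to $1$, then the distributions (\ref{eq:weights})
converge on local events, as $W\uparrow V$, to a Gibbs measure $\pi^{G,1}$.
Moreover,
\begin{equation} \label{eq:ACCN}
\mbox{the Gibbs measure is unique if }\
\pi^{G,1}(X(x)=1)=\tfrac1q\ \mbox{ for all } x\in V\,.
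\end{equation}
By construction, $\pi^{G,1}$ is invariant under permutations of the values
$2,\ldots,q$.

\subsection{Fuzzy Potts}

Partition $\{1,\ldots,q\}$ into classes $A_1,\ldots,A_s$ with $|A_k|=r_k$,
and set $Y(x)=k$ when $X(x)\in A_k$. The law of $Y$ is the {\bf fuzzy image}
of the law of $X$. Permuting the spin values preserves the set of Gibbs
measures. Since $1<s<q$, we may therefore assume that
$A_1=\{1,\ldots,r_1\}$ with $2\leq r_1<q$.

\section{Gibbsianness and quasilocality} \label{sect:quasilocal}

A measure on $\{1,\ldots,s\}^V$ is {\bf quasilocal} if its conditional
probabilities in finite sets, given the configuration outside, have versions
that are continuous in the product topology. It is {\bf Gibbsian} if they
have versions that are both continuous and strictly positive; see
\cite{vEFS} for the equivalence with the definition by potentials. We use
only that Gibbsian measures are quasilocal, and that a measure whose
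conditional probabilities are given by positive nearest-neighbor weights is
Gibbsian.

\section{The fuzzy Potts model on trees} \label{sect:trees}

\subsection{Trees: branches at a vertex}

Theorem \ref{thm:trees} is trivial for finite trees, so let $\Gamma=(V,E)$ be
infinite, and write $\pi=\pi^{\Gamma,1}$. Deleting a vertex $x$ leaves one
{\bf branch} $\Gamma_y$ for each neighbor $y\sim x$. With $x$ understood,
write $\pi_y=\pi^{\Gamma_y,1}$.

The measure $\pi$ is obtained by taking $X(x)$ uniform and the branches
distributed according to the $\pi_y$, all independently, and then reweighting
by $\prod_{y\sim x}(1+vI_{\{X(y)=X(x)\}})$. In finite volume this is just
(\ref{eq:weights}), and it passes to the limit because the weight is a local
function. Now choose a nonempty local event $F_y$ in each branch, and let
$F=\bigcap_{y\sim x}F_y$. Integrating over the branches, we get, as a
function of $i$,
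\begin{equation} \label{eq:cavity}
\pi(X(x)=i\,|\,F)\ \propto\ \prod_{y\sim x}\bigl(1+v\,p_y(i)\bigr)\,,
\qquad\mbox{where } p_y(i)=\pi_y(X(y)=i\,|\,F_y)\,.
\end{equation}
This is the familiar cavity formula.

\subsection{Proofs}

Each direction of the theorem comes from one of the next two propositions.

\begin{prop} \label{prop:free}
Some member of $\GG$ has a Gibbsian fuzzy image.
\end{prop}

\begin{prop} \label{prop:wired}
If the fuzzy image of $\pi$ is quasilocal, then $|\GG|=1$.
\end{prop}

\noindent
{\bf Proof of Theorem \ref{thm:trees}:}
If $|\GG|=1$, then the only fuzzy image is Gibbsian, by
Proposition \ref{prop:free}. If $|\GG|>1$, then the image of $\pi$ is
non-Gibbsian, by Proposition \ref{prop:wired}. $\Cox$

\medskip\noindent
For the easy direction we keep the Markov chain idea of \cite{HK}.

\medskip\noindent
{\bf Proof of Proposition \ref{prop:free}:}
Give a root vertex a uniform spin. Moving away from the root, let each vertex
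copy the spin of its parent with probability $\frac{v}{q+v}$, and otherwise
draw a fresh uniform spin. Then $Y$ obeys the same rule, with fresh values
drawn from $(r_k/q)_k$. On a finite subtree $W$ containing the root, we thus
have
\[
\P(Y(W)=\eta)\ \propto\ \prod_{x\in W}r_{\eta(x)}
\prod_{\langle x,y\rangle\in E:\ x,y\in W}
\Bigl(1+\frac{v}{r_{\eta(x)}}I_{\{\eta(x)=\eta(y)\}}\Bigr)\,.
\]
As $W$ is arbitrary, these positive nearest-neighbor weights give the
conditional probabilities of $Y$, which is therefore Gibbsian. The same
formula with one-element classes shows that the law of $X$ belongs to $\GG$.
$\Cox$

\medskip\noindent
{\bf Proof of Proposition \ref{prop:wired}:}
We may assume $v>0$. Fix a vertex $x$, of degree $d$, and put $r=r_1$ and
$a=1+v/r$. Suppose that each $F_y$ is defined in terms of $Y$ and implies
$Y(y)=1$. Then each $p_y$ is supported on $A_1$, and (\ref{eq:cavity}) gives
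\begin{equation} \label{eq:S}
\pi(Y(x)=1\,|\,F)=\frac{S}{S+q-r}\,,\qquad\mbox{where }
S=\sum_{i=1}^r\prod_{y\sim x}\bigl(1+v\,p_y(i)\bigr)\,.
\end{equation}

{\it Step 1: $S=ra^d$ for every such $F$.}
Call $F_y$ {\bf sealed} if, for some $n\geq1$, it is the event that $Y$ takes
prescribed values on the part of $\Gamma_y$ within distance $n+1$ of $x$,
with value $1$ at $y$ and value $2$ everywhere at distance $n+1$. No spin at
distance $n+1$ then lies in $A_1$. Permuting the values of $A_1$ within
distance $n$ therefore preserves both $F_y$ and the weights
(\ref{eq:weights}) on $\Gamma_y$, so $p_y$ is uniform on $A_1$. If all the
$F_y$ are sealed, it follows that $S=ra^d$. Let $c$ be the corresponding
probability in (\ref{eq:S}).

Let $\gamma(\eta)$ be a continuous version of
$\pi(Y(x)=1\,|\,Y(V\setminus\{x\})=\eta)$, and let $\eta$ equal $1$ at all
neighbors of $x$. Consider the event that $Y$ agrees with $\eta$ at distances
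$1,\ldots,n$ from $x$ and equals $2$ at distance $n+1$. It is sealed in every
branch, so the average of $\gamma$ over it is $c$. Letting $n\to\infty$ gives
$\gamma(\eta)=c$. Hence the probability in (\ref{eq:S}) equals $c$ whether or
not the $F_y$ are sealed. Since $q>r$, this means that $S=ra^d$.

\smallskip
{\it Step 2: $X(y)$ is uniform under $\pi_y$ for all but at most one
$y\sim x$.}
Given distinct neighbors $y$ and $z$, take $F_y=\{Y(y)=1\}$ and
$F_z=\{Y(z)=1\}$, and seal the other branches. On $A_1$, write
$p_y=\frac1r+\delta_y$ and $p_z=\frac1r+\delta_z$. The vectors $\delta_y$ and
$\delta_z$ have sum zero, and by symmetry they are constant on
$\{2,\ldots,r\}$. Thus
\[
S=a^{d-2}\sum_{i=1}^r\bigl(a+v\delta_y(i)\bigr)\bigl(a+v\delta_z(i)\bigr)
=ra^d+a^{d-2}v^2\,\frac{r}{r-1}\,\delta_y(1)\,\delta_z(1)\,.
\]
By Step 1, one of the last two factors vanishes, say $\delta_y(1)$. Then
$\pi_y(X(y)=1)=\pi_y(X(y)=2)$, and the symmetry among $2,\ldots,q$ makes
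$X(y)$ uniform under $\pi_y$.

\smallskip
{\it Step 3: the magnetization $h(x)=\pi(X(x)=1)-\frac1q$ vanishes.}
Let $y$ be the exceptional neighbor in Step 2, or any neighbor if there is
none. Apply (\ref{eq:cavity}) with $F_y=\{X(y)=j\}$ and no condition on the
other branches. Their factors do not depend on $i$, so
\[
\pi(X(x)=i\,|\,X(y)=j)=\frac{1+vI_{\{i=j\}}}{q+v}\,,
\qquad\mbox{whence}\qquad h(x)=\frac{v}{q+v}\,h(y)\,.
\]
Since $x$ was arbitrary, $\sup|h|\leq\frac{v}{q+v}\sup|h|$. So $h\equiv0$,
and (\ref{eq:ACCN}) gives $|\GG|=1$. $\Cox$

\subsection{Discussion}

Sealing off the boundary condition by a change of fuzzy class is a device
from \cite{H3,HK}. The insight that two magnetized branches at one vertex
destroy quasilocality is also due to \cite{HK}. Our Step 2 replaces the
explicit comparison in the proof of \cite[Prop.\ 4.2]{HK}, and Step 3 is a
linear substitute for the iteration in \cite[Lem.\ 4.6]{HK}.

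Step 1 needs $\gamma(\eta)=c$ only for almost every $\eta$ that equals $1$
around $x$. So the proof also shows that even almost sure quasilocality fails
for the image of $\pi$ when $|\GG|>1$, as remarked in \cite{HK}.

\section{The fuzzy Potts model on complete graphs} \label{sect:mf}

\subsection{Mean-field Potts}

The measure $\pi^N_{q,\beta}$ gives $\xi\in\{1,\ldots,q\}^N$ probability
proportional to
\[
\exp\Bigl(\frac{\beta}{N}\sum_{x<y}I_{\{\xi(x)=\xi(y)\}}\Bigr)\,.
\]
Let $\PP_r$ be the simplex of probability vectors of length $r$, and for
$b\geq0$ put
\[
\Phi_b(p)=\sum_i\Bigl(\frac b2\,p_i^2-p_i\log p_i\Bigr)\,.
\]
We quote the following from \cite[Thms 2.1 and 2.3]{EW}. For part (a) in
terms of $\Phi_b$, see \cite[Thm.\ 3.1]{CET}.

\begin{thm} {\bf (Ellis, Wang)} \label{thm:EW}
Let $r\geq3$.
\begin{description}
\item{\bf (a)} For $b\neq\beta_c(r)$, the maximizers of $\Phi_b$ on $\PP_r$
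are the permutations of a single vector $m^r(b)$, which is continuous in $b$.
It is uniform for $b<\beta_c(r)$, and has a nonuniform limit as
$b\downarrow\beta_c(r)$.
\item{\bf (b)} Under $\pi^N_{r,b}$, the law of the empirical distribution of
the spins converges weakly. For $b=\beta_c(r)$, the limit is not concentrated
on the uniform vector.
\end{description}
\end{thm}

For $r\leq2$, the first sentence of (a) holds for all $b$. Indeed, the
$u$-derivative of $\Phi_b(\frac{1+u}2,\frac{1-u}2)$ is
$\frac{bu}2-\operatorname{artanh}u$, which vanishes at $0$ and is strictly
concave on $[0,1)$. So the maximizer in $[0,1]$ is unique, and hence
continuous in $b$.

Put $C_r(b)=\sum_{i}\exp(b\,m^r_i(b))$. By strict convexity, for $b>0$ and
$m\in\PP_r$,
\begin{equation} \label{eq:Jensen}
\sum_i e^{bm_i}\geq re^{b/r}\,,\quad
\mbox{with equality only for uniform } m\,.
\end{equation}
Thus $C_r$ is continuous, apart from an upward jump at $\beta_c(r)$ when
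$r\geq3$.

\subsection{Conditional probabilities for mean-field fuzzy Potts}

Write $\P=\pi^N_{q,\beta}$, and let $L\in\PP_q$ be the empirical distribution
of $X(2),\ldots,X(N)$. Define two maps $T,g:\PP_q\to\PP_s$ by
\[
(Tp)_k=\sum_{i\in A_k}p_i\,,\qquad
g_k(p)=\frac{\sum_{i\in A_k}e^{\beta p_i}}{\sum_{i=1}^qe^{\beta p_i}}\,.
\]
Then $TL$ is the empirical distribution of $Y(2),\ldots,Y(N)$, and
$g(\frac{N-1}{N}L)$ is the law of $Y(1)$ given $X(2),\ldots,X(N)$. Call a
probability vector {\bf admissible} if its entries are multiples of
$\frac1{N-1}$. By exchangeability, the law of $Y(1)$ given any values of the
other fuzzy spins with empirical distribution $n$ is
\begin{equation} \label{eq:tower}
Q^N(n)=\E\bigl[\,g(\tfrac{N-1}{N}L)\,\big|\,TL=n\bigr]\,.
\end{equation}
The {\bf limiting conditional probabilities} are $Q(n)=\lim_NQ^N(n^N)$, where
$n^N$ is an admissible vector nearest to $n\in\PP_s$. Wherever we prove
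continuity, every admissible sequence $n^N\to n$ will give the same limit.

Let $M(n)$ be the set of maximizers of $\Phi_\beta$ on
$\{p\in\PP_q:Tp=n\}$. That such a constrained problem governs the limiting
conditional probabilities is a general principle, developed by K\"ulske and
Opoku \cite{KO}. The version we need is elementary.

\begin{lem} \label{lem:Laplace}
If $g$ is constant on $M(n)$, then $Q^N(n^N)$ converges to that constant for
all admissible $n^N\to n$.
\end{lem}

\noindent{\bf Proof:}
There are at most $N^q$ admissible $p\in\PP_q$. Uniformly over them,
Stirling's formula gives
\begin{equation} \label{eq:Stirling}
\P(L=p)=c_N\exp\bigl(N\Phi_\beta(p)+O(\log N)\bigr)\,,
\end{equation}
with $c_N$ independent of $p$. Fix $p^*\in M(n)$ and an open set
$U\supset M(n)$. Rescaling and rounding within each class gives admissible
$p^N\to p^*$ with $Tp^N=n^N$; a class with $n_k=0$ may be filled arbitrarily.
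By compactness there is an $\varepsilon>0$ such that, for large $N$, we have
$\Phi_\beta(p)\leq\Phi_\beta(p^N)-\varepsilon$ whenever $p\notin U$ and
$Tp=n^N$. Hence $\P(L\notin U\,|\,TL=n^N)\to0$. Now use (\ref{eq:tower}) and
the uniform continuity of $g$ on $[0,1]^q$. $\Cox$

\subsection{Continuity vs.\ discontinuity of the limit}

Define the closed set
\[
D=\{n\in\PP_s:\ \beta n_k=\beta_c(r_k)\mbox{ for some $k$ with }r_k\geq3\}\,.
\]

\begin{prop} \label{prop:limit}
The map $g$ is constant on $M(n)$ if and only if $n\notin D$. Outside $D$,
the limit $Q$ exists and is given by the continuous expression
\begin{equation} \label{eq:Q}
Q_k(n)=\frac{C_{r_k}(\beta n_k)}{\sum_{l=1}^sC_{r_l}(\beta n_l)}\,.
\end{equation}
\end{prop}

\noindent{\bf Proof:}
If $p$ equals $n_km$ on $A_k$, with $m\in\PP_{r_k}$, then this class
contributes $n_k\Phi_{\beta n_k}(m)-n_k\log n_k$ to $\Phi_\beta(p)$. So
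$M(n)$ is obtained by maximizing $\Phi_{\beta n_k}$ separately in each class
with $n_k>0$. For $n\notin D$, the maximizer is unique up to permutations
within classes. These do not affect $g$, and Lemma \ref{lem:Laplace} gives
(\ref{eq:Q}). If instead $r_k\geq3$ and $\beta n_k=\beta_c(r_k)$, then both
one-sided limits of $m^{r_k}$ at this point maximize $\Phi_{\beta n_k}$.
Replacing one by the other changes $g_k$, by (\ref{eq:Jensen}) and $s>1$.
$\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:mf} (i), (ii), (iii):}
The number $\beta_c(r)/2$ is the slope of the chord of the convex function
$t\log t$ over $[1,r-1]$, so it increases with $r$. Thus $D$ is empty in
cases (i) and (ii), and Proposition \ref{prop:limit} applies.

For (iii), put $r=r_*$, choose $k$ with $r_k=r$ and any $l\neq k$, and let
$n(t)=te_k+(1-t)e_l$, where $e_k$ and $e_l$ are vertices of $\PP_s$. For all
but finitely many $t\in[0,1]$,
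\[
\frac{Q_k(n(t))}{Q_l(n(t))}=\frac{C_r(\beta t)}{C_{r_l}(\beta(1-t))}\,.
\]
Suppose that $\beta>\beta_c(r)$. As $t$ increases through $\beta_c(r)/\beta$,
the numerator on the right jumps up, while the denominator is continuous or
jumps down. So $Q$ is discontinuous.

If $\beta=\beta_c(r)$, the critical point is the vertex $e_k$, and we need
the value of $Q$ there. As $t\uparrow1$, (\ref{eq:Q}) gives
$Q_k(n(t))\to c:=re^{\beta/r}/(re^{\beta/r}+q-r)$. At $e_k$ itself, Bayes'
formula gives
\[
\frac1{Q^N_k(e_k)}
=\E\Bigl[\frac{1}{g_k(\frac{N-1}{N}L)}\ \Big|\ Y(1)=\cdots=Y(N)=k\Bigr]\,.
\]
Under this conditioning, $X$ has law $\pi^N_{r,\beta}$ with spin values in
$A_k$. On $\{Tp=e_k\}$ we have $g_k\geq c$ by (\ref{eq:Jensen}), with
equality only if $p$ is uniform on $A_k$. By Theorem \ref{thm:EW} (b), the
right-hand side converges to a number less than $1/c$. So $Q_k(e_k)>c$, and
$Q$ is discontinuous at $e_k$. $\Cox$

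\subsection{Typicality of continuity points}

\noindent{\bf Proof of Theorem \ref{thm:mf} (iv):}
Let $M$ be the set of maximizers of $\Phi_\beta$ on all of $\PP_q$. By
(\ref{eq:Stirling}), the limiting law of the fuzzy empirical distribution is
carried by $T(M)$. So it suffices to show that $T(M)$ does not meet $D$.

Let $n\in T(M)$ and $p\in M(n)$. Since the constraint $Tp=n$ is satisfied by
some global maximizer, $p$ is itself a global maximizer. Its coordinates are
positive, because $-t\log t$ has infinite slope at $0$. Stationarity then
says that $\beta p_i-\log p_i$ does not depend on $i$, that is,
\[
p_i=\frac{e^{\beta p_i}}{\sum_{j=1}^qe^{\beta p_j}}\,,\qquad i=1,\ldots,q\,.
\]
Summing over each class gives $g(p)=Tp=n$. Thus $g$ is constant on $M(n)$,
and $n\notin D$ by Proposition \ref{prop:limit}. $\Cox$

\medskip\noindent
{\bf Remark:} Formula (\ref{eq:Q}), and the reduction to one Potts model per
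class, are from \cite{HK}. The last proof replaces
\cite[Cor.\ 5.5 and Prop.\ 5.6]{HK}. It is in the spirit of the known link
between discontinuities of conditional probabilities and kinks of the rate
function; see \cite{KRZ}. An analogue of (iv) for the time-evolved
Widom--Rowlinson model is proved in \cite{KK}.

\end{document}
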